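\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\numberwithin{equation}{section}

\def \Z {\mathbb Z}
\def \w {\omega}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[A generic structure theorem for minimal flows]{A minimal flow is generically a weakly mixing extension of a PI flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The structure theorem for minimal flows describes an auxiliary proximal extension of the given flow. We prove a structure theorem which describes the flow itself on a dense $G_\delta$ set: every minimal metric flow, of any group, has an almost one-to-one extension which is an open weakly mixing extension of a canonical PI flow. Consequently, a residual subset of a non-PI minimal system is partitioned into cells, each carrying a dense scrambled set, with a PI quotient. Moreover, two minimal flows are weakly disjoint if and only if their PI parts are.
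\end{abstract}

\maketitle

\section{Introduction}

\subsection{Topological dynamics}\
\medskip

Throughout, $G$ is an arbitrary group, and a {\em flow} is a compact metric space $(X,\rho)$ on which $G$ acts by homeomorphisms. When $G=\Z$ we call the flow a {\em cascade} and write $T$ for the generator. A flow is {\em minimal} if all its orbits are dense, and {\em transitive} if all its non-empty invariant open sets are dense. Two flows are {\em weakly disjoint} if their product is transitive, and a flow is {\em weakly mixing} if it is weakly disjoint from itself. A property holds for {\em generic} points if it holds on a residual set.

\medskip

For cascades we want statements about forward time, so we adopt the following convention. Put $G_k=\{j\in\Z:j\ge k\}$ if $G=\Z$, and $G_k=G$ otherwise. A sequence $(g_k)$ is {\em admissible} if $g_k\in G_k$ for all $k\ge1$. For $B\subseteq X$ let
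$$\w(B)=\bigcap_{k\ge1}\overline{G_kB}.$$
This set is closed and invariant, and $\w(gB)=\w(B)$ for $g\in G$. For a point $x$, the set $\w(x)$ consists of the limits of $g_kx$ along admissible sequences. A tuple $\mathbf x\in X^n$ is {\em proximal} if $\w(\mathbf x)$ meets the diagonal of $X^n$. The {\em proximal cell} $P[x]$ is the set of $x'$ such that $(x,x')$ is proximal.

\medskip

Let $\pi:X\to Y$ be a factor map of minimal flows, also called an {\em extension}. We write
$$R^n_\pi=\{(x_1,\ldots,x_n)\in X^n:\pi(x_1)=\cdots=\pi(x_n)\},\qquad R_\pi=R^2_\pi .$$
The extension $\pi$ is
\begin{itemize}
\item {\em almost one-to-one} if some fibre (equivalently, the generic fibre) is a singleton;
\item {\em proximal} if the diagonal is the only minimal subflow of $R_\pi$, in which case every tuple in $R_\pi^n$ is proximal;
\item {\em isometric} if some continuous invariant function on $R_\pi$ is a metric on each fibre;
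\item {\em weakly mixing} if $R_\pi$ is transitive;
\item {\em RIC} if it is open and every $R^n_\pi$ has a dense set of minimal points.
\end{itemize}
Almost one-to-one extensions are proximal, and isometric extensions are open. A minimal flow is {\em strictly PI} if it is obtained from the one-point flow by a transfinite sequence of proximal extensions, isometric extensions and inverse limits. It is {\em PI} if it has a strictly PI proximal extension.

\subsection{On the structure of minimal flows}\
\medskip

The classical structure theorem is due to Ellis, Glasner and Shapiro \cite{EGS}, McMahon \cite{Mc76} and Veech \cite{V77}; see also \cite{G76}.

\begin{thm}\label{classical}
Every minimal flow $X$ has a proximal extension $\theta:X_\infty\to X$ which admits a RIC weakly mixing factor map $\pi_\infty:X_\infty\to Y_\infty$ onto a strictly PI flow.
\end{thm}

Its counterpart in ergodic theory, the Furstenberg--Zimmer theorem \cite{F77,Zi}, says that an ergodic system is itself a weakly mixing extension of a distal factor. Theorem \ref{classical}, in contrast, is a statement about $X_\infty$. A proximal extension can have uncountable fibres and can itself be a source of chaos \cite{GW79,AGHSY}. The images under $\theta$ of different fibres of $\pi_\infty$ may overlap, and the theorem does not provide any quotient of $X$, even on a residual set.

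An almost one-to-one extension does not have these defects, since it is a homeomorphism between invariant dense $G_\delta$ sets. This is the kind of auxiliary extension which occurs in Veech's theorem on point-distal flows \cite{V70}. Replacing proximal extensions by almost one-to-one extensions was also the main point of the theorem on topological characteristic factors in \cite{GHSWY}. We show that such an extension suffices for every minimal flow.

\medskip

\noindent{\bf Main Theorem.}\
{\em Let $X$ be a minimal flow. There is a diagram of minimal flows
$$
\xymatrix{ X & X^*\ar[l]_{\sigma}\ar[d]^{\pi}\\ & Y }
$$
with the following properties.
\begin{enumerate}
\item $\sigma$ is almost one-to-one, and it is injective on every fibre of $\pi$.
\item $Y$ is PI. Every PI factor of an almost one-to-one extension of $X$ is a factor of an almost one-to-one extension of $Y$.
\item $\pi$ is open, and for every $n\ge2$ the proximal tuples are residual in $R^n_\pi$.
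\item $\pi$ is weakly mixing. More generally, for every open extension $Q\to Y$ of minimal flows, the generic point $q$ of the fibre product $Q\times_YX^*$ satisfies $\w(q)=Q\times_Y X^*$.
\end{enumerate}
The map $\pi$ is an isomorphism if and only if $X$ is PI.}

\medskip

We call $Y$ the {\em PI part} of $X$. It is the largest PI flow which is a factor of $X$ on a residual set. The map $\sigma$ cannot be omitted, even for cascades (Example \ref{example}). The Main Theorem does not contain Theorem \ref{classical}: we do not prove that $Y$ is strictly PI or that $\pi$ is RIC. These points are discussed in Section \ref{questions}.

\medskip

The closest earlier result that we know is Glasner's theorem \cite{G05}. It says that if a minimal flow is not weakly mixing, then some {\em proximal extension} of it has a factor which is a non-trivial isometric extension of a proximal flow. An auxiliary strongly proximal extension is also present in the structure theorem for tame minimal flows, including its recent general form \cite{HZ}.

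Our proof uses Glasner's construction of relatively invariant measures \cite{G75} and McMahon's pseudometrics \cite{Mc78}. It also uses the fact, due to van der Woude and Glasner, that dense proximality of all orders implies weak mixing. We do pass to an auxiliary proximal extension. The new step is the return to $X$. The obstruction to proximality which is found in the extension turns out not to depend on the choice of lifts, and so it defines a PI quotient of a residual subset of $X$.

\subsection{Li-Yorke chaos and weak disjointness}\
\medskip

Akin, Glasner, Huang, Shao and Ye \cite{AGHSY} deduced from Theorem \ref{classical} that a non-PI minimal cascade is Li-Yorke chaotic. Shao and Ye \cite{SY} used the same theorem to look for scrambled sets through a given point, in connection with the Li-Yorke sensitivity of Akin and Kolyada \cite{AK}. The Main Theorem shows how this chaos is arranged in $X$.

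Suppose that $x\in X$ has a unique preimage $x^*\in X^*$, as is the case for generic $x$. Define the {\em cell} of $x$ by
$$C(x)=\sigma\big(\pi^{-1}(\pi(x^*))\big).$$
The cells partition the set of such points $x$, and they are parametrized by points of the PI flow $Y$. Put $R=(\sigma\times\sigma)(R_\pi)$ and $\delta=\max\{\rho(x,x'):(x,x')\in R\}$.

\begin{thm}\label{chaos}
Let $(X,T)$ be a minimal cascade which is not PI. Then $\delta>0$. For generic $x\in X$ the cell $C(x)$ is perfect, and $P[x]\cap C(x)$ is residual in $C(x)$. Moreover, $C(x)$ has a dense subset $S$, the union of $\{x\}$ and countably many Cantor sets, such that
\begin{enumerate}
\item every finite tuple of points of $S$ is proximal;
\item $\w(s,s')=R$ for all distinct $s,s'\in S$. In particular $(s,s')$ is recurrent, and
$$\liminf_{j\to\infty}\rho(T^js,T^js')=0,\qquad \limsup_{j\to\infty}\rho(T^js,T^js')=\delta .$$
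\end{enumerate}
\end{thm}

The main theorem of \cite{SY} asserts that scrambled sets pass through {\em every} point, inside each of its neighbourhoods. Example \ref{example} shows that this can fail at exceptional points, so the word ``generic'' is needed above. No result of \cite{SY} is used in this paper.

\medskip

For minimal flows with an invariant measure, weak disjointness is decided by the maximal equicontinuous factors; see \cite{Mc78,AMWW}. This is false for general minimal flows. The PI part gives a criterion which needs no hypothesis on the group or on the flows.

\begin{thm}\label{disjoint}
Two minimal flows are weakly disjoint if and only if their PI parts are weakly disjoint. In particular, a minimal flow is weakly mixing if and only if its PI part is weakly mixing.
\end{thm}

\section{Proof of Main Theorem}

We first collect the known results that we need. A continuous map is {\em semi-open} if the image of every non-empty open set has non-empty interior. Factor maps between minimal flows are semi-open \cite{Au}.

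\begin{prop}\label{PI}
The class of PI flows is closed under taking factors, minimal proximal extensions, minimal isometric extensions, and minimal subflows of countable products.
\end{prop}

The assertion about factors is \cite[Corollary 7.4]{EGS}. The assertions about extensions follow by pulling the extension back to a strictly PI flow. For products, one pulls back and concatenates the towers of the coordinates, and then uses the assertion about factors.

\begin{thm}[\cite{V70,AG}]\label{O-diagram}
Let $X\to W$ be an extension of minimal flows. There are an almost one-to-one extension $Y\to W$ and a minimal subflow $X^*\subseteq X\times_WY$ such that $X^*\to X$ is almost one-to-one and $X^*\to Y$ is open.
\end{thm}

A {\em relatively invariant measure} (RIM) for $\kappa:M\to P$ is a weak$^*$ continuous equivariant map $p\mapsto\mu_p$, where $\mu_p$ is a probability measure on $\kappa^{-1}(p)$.

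\begin{thm}[\cite{G75}]\label{RIM-diagram}
Let $\pi:X\to Y$ be an extension of minimal flows. There are extensions $\theta:M\to X$, $\tau:P\to Y$ and $\kappa:M\to P$ of minimal flows such that $\pi\theta=\tau\kappa$, the maps $\theta$ and $\tau$ are proximal, and $\kappa$ has a RIM.
\end{thm}

All these flows are metrizable. Indeed, $Y$ in Theorem \ref{O-diagram} is a flow of closed subsets of $X$. In Theorem \ref{RIM-diagram}, $P$ is a flow of probability measures on $X$, and $M\subseteq X\times P$. For the Kuratowski--Ulam theorem and the Baire property we refer to \cite{Ke}.

\subsection{Generic factors}\
\medskip

The next lemma is a standard form of the Kuratowski--Ulam theorem; compare \cite{V70}. Note also that under a semi-open map the preimage of a meagre set is meagre.

\begin{lem}\label{KU}
\begin{enumerate}
\item Let $f:A\to B$ be a semi-open surjection of compact metric spaces, and let $C\subseteq A$ be residual. Then $C\cap f^{-1}(b)$ is residual in $f^{-1}(b)$ for generic $b\in B$.
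\item Let $\theta:M\to X$ and $\pi:X\to Y$ be extensions of minimal flows, and let $M_y$ and $X_y$ be the fibres over $y\in Y$. Then $\theta:M_y\to X_y$ is semi-open for generic $y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $C$ is open and dense. Let $V$ belong to a countable base of $A$. By semi-openness, $\inte f(V\cap C)$ is dense in $f(\overline V)$. So $f(\overline V)\setminus\inte f(V\cap C)$ is nowhere dense. If $b$ avoids all these sets, then every basic set which meets $f^{-1}(b)$ meets $C\cap f^{-1}(b)$.

(2) Let $U$ belong to a countable base of $M$. The open set
$$\theta^{-1}(\inte\theta(U))\cup(M\setminus\overline U)$$
is dense, because $\theta$ is semi-open. By (1), for generic $y$ all these sets are dense in $M_y$. For such $y$, if $U$ meets $M_y$ then $\inte\theta(U)$ meets $X_y$. Since $\theta(U\cap M_y)=\theta(U)\cap X_y$, this set has interior in $X_y$.
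\end{proof}

Let $X$ be minimal. A {\em generic factor map} of $X$ is a continuous equivariant map $\psi:X_0\to W$ with dense image, where $X_0\subseteq X$ is an invariant dense $G_\delta$ set and $W$ is a flow. We call $W$ a {\em generic factor} of $X$.

The closure $X\vee W$ of the graph of $\psi$ has one point over each point of $X_0$. Hence every minimal subflow of it contains the graph, and $X\vee W$ is a minimal almost one-to-one extension of $X$. So the generic factors of $X$ are exactly the factors of its minimal almost one-to-one extensions. By Proposition \ref{PI}, a generic factor of a PI flow is PI.

Let $f:A\to B$ be an extension of minimal flows. A map defined on a residual subset of $A$ is {\em generically constant on the fibres} of $f$ if, for generic $b$, it is constant on a residual subset of $f^{-1}(b)$. By Lemma \ref{KU}, this property is unaffected by changing the map on a meagre set.

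\begin{lem}\label{generic}
Let $X$ be a minimal flow.
\begin{enumerate}
\item A Baire measurable equivariant map $\psi$ from $X$ into a flow agrees with a generic factor map on a residual set.
\item Let $\psi:X_0\to W$ be a generic factor map, and let $\theta:M\to X$ and $\zeta:M\to Z$ be extensions of minimal flows. If $\psi\theta$ is generically constant on the fibres of $\zeta$, then $W$ is a generic factor of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a dense $G_\delta$ set $C$ such that $\psi|_C$ is continuous, and let $\Gamma$ be the closure of the graph of $\psi|_C$. Two such sets $C$ have an intersection which is dense in both, so $\Gamma$ does not depend on $C$. As $gC$ is another such set, $\Gamma$ is invariant. The points of $X$ with a one-point fibre in $\Gamma$ form an invariant $G_\delta$ set containing $C$. Over this set, $\Gamma$ is the graph of a continuous equivariant map.

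(2) The map $\psi\theta$ is a generic factor map of $M$, with domain $M_0=\theta^{-1}(X_0)$. Let $Z'\subseteq Z\times W$ be the image of $M\vee W$. The graph of $\psi\theta$ is residual in $M\vee W$. By Lemma \ref{KU}, for generic $z$ it is dense in the fibre of $M\vee W$ over $z$. Also, for generic $z$, the continuous map $\psi\theta$ is constant on a dense subset of $M_0\cap\zeta^{-1}(z)$, and hence on all of it. For such $z$ the fibre of $Z'$ over $z$ is a singleton. Thus $Z'$ is an almost one-to-one extension of $Z$ which has $W$ as a factor.
\end{proof}

We can now construct the diagram of the Main Theorem.

\begin{prop}\label{PI-part}
Let $X$ be minimal. There are an almost one-to-one extension $\sigma:X^*\to X$ and an open factor map $\pi:X^*\to Y$ onto a PI flow such that $X^*$ is minimal, $\sigma$ is injective on the fibres of $\pi$, and
\begin{equation}\label{maximal}
\begin{gathered}
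\text{every generic factor map from $X^*$ to a PI flow}\\
\text{is generically constant on the fibres of $\pi$.}
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Fix a countable base of $X$. Say that a generic factor map {\em separates} a pair $(U,V)$ of basic sets if the parts of $U$ and $V$ in its domain have disjoint images. For each pair which is separated by some generic factor map to a PI flow, choose one such map. Let $\varphi$ be the product of the chosen maps. It is a generic factor map to a minimal flow $W$, and $W$ is PI by Proposition \ref{PI}.

Let $\psi$ be any generic factor map from $X$ to a PI flow, and let $x,x'$ lie in the domains of $\varphi$ and $\psi$. If $\psi(x)\ne\psi(x')$, then by continuity $\psi$ separates some basic neighbourhoods of $x$ and $x'$. So does one of the chosen maps. Hence
\begin{equation}\label{finer}
\varphi(x)=\varphi(x')\ \Longrightarrow\ \psi(x)=\psi(x').
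\end{equation}

Apply Theorem \ref{O-diagram} to $X\vee W\to W$. This gives $\pi:X^*\to Y$, where $Y$ is PI because it is an almost one-to-one extension of $W$. Let $\sigma:X^*\to X$ be the projection. A point of $X^*$ is determined by its coordinates in $X$ and $Y$, so $\sigma$ is injective on the fibres of $\pi$. The map $\sigma$ is a homeomorphism between invariant dense $G_\delta$ sets, so $X$ and $X^*$ have the same generic factor maps up to meagre sets. Now \eqref{maximal} follows from \eqref{finer} and Lemma \ref{KU}.
\end{proof}

\subsection{Relatively invariant measures}\label{sub-RIM}\
\medskip

In this subsection $\kappa:M\to P$ is an extension of minimal flows with a RIM $(\mu_p)$. We shall use the following consequence of weak$^*$ convergence. Suppose that $p_k\to p$, that $C_k$ and $C$ are closed subsets of $M$, and that all limit points of sequences $c_k\in C_k$ lie in $C$. Then
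\begin{equation}\label{usc}
\limsup_k\mu_{p_k}(C_k)\le\mu_p(C).
\end{equation}

The following construction is McMahon's \cite{Mc78}. For a closed invariant set $L\subseteq R_\kappa$, write $L[m]=\{m':(m,m')\in L\}$. By \eqref{usc}, the invariant function $m\mapsto\mu_{\kappa(m)}(L[m])$ is upper semicontinuous. By minimality it equals a constant $a$. For $m,m'\in\kappa^{-1}(p)$ put
\begin{align*}
d_L(m,m')&=\mu_p(L[m]\mathbin\triangle L[m'])\\
&=2\mu_p(L[m]\cup L[m'])-2a=2a-2\mu_p(L[m]\cap L[m']).
\end{align*}
By \eqref{usc}, the last two expressions show that $d_L$ is both upper and lower semicontinuous on $R_\kappa$. So it is a continuous invariant function which is a pseudometric on each fibre.

Choose a sequence $(d_{L_j})$ which is uniformly dense among these functions, and put $d=\sum_j2^{-j}d_{L_j}$. Identifying the points at $d$-distance zero gives a factorization
$$M\overset{\zeta}{\longrightarrow}Z\overset{\xi}{\longrightarrow}P,\qquad \kappa=\xi\zeta .$$
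Here $\xi$ is isometric, with fibre metric $d$. If $\zeta(m)=\zeta(m')$, then $d_L(m,m')=0$ for every $L$.

Let $z\in\xi^{-1}(p)$, and let $B(z,r)$ denote the closed $d$-ball in $\xi^{-1}(p)$. A closed set $F\subseteq\kappa^{-1}(p)$ is {\em thick at $z$} if
$$\mu_p\big(F\cap\zeta^{-1}B(z,r)\big)>0\quad\text{for all }r>0 .$$
In this case, by compactness, the support of the restricted measure $\mu_p|_F$ meets $\zeta^{-1}(z)$. The next lemma is a variant of results of McMahon and Wu \cite{MW}.

\begin{lem}\label{thick}
\begin{enumerate}
\item Suppose that $F$ is thick at $z$, that $g_kz\to z'$, and that $g_kF\to F'$ in the Hausdorff metric. Then $F'$ is thick at $z'$.
\item Suppose that $F_1,\ldots,F_n$ are thick at the same point. Then every closed invariant set $N\subseteq M^n$ containing $F_1\times\cdots\times F_n$ meets the diagonal.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $\mu_{g_kp}$-measure of $g_k(F\cap\zeta^{-1}B(z,r))$ is positive and independent of $k$. The limit points of these sets lie in $F'\cap\zeta^{-1}B(z',r)$. Now apply \eqref{usc}.

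(2) We show by induction on $j$ that $N$ contains a set
$$\{m\}^j\times F_{j+1}\times\cdots\times F_n$$
with every $F_i$ thick at $\zeta(m)$. The point $m$ and the sets $F_i$ are allowed to change with $j$. For $j=1$, choose $m\in F_1$ over the common point of thickness.

Assume the claim for some $j<n$, and put $p=\kappa(m)$. Let $L\subseteq R_\kappa$ be the closure of $G(\{m\}\times F_{j+1})$. Choose $m'$ in the support of $\mu_p|_{F_{j+1}}$ with $\zeta(m')=\zeta(m)$. We have $F_{j+1}\subseteq L[m]$ and $d_L(m,m')=0$. So the closed set $L[m']$ contains $\mu_p$-almost every point of $F_{j+1}$, and hence it contains $m'$.

Thus $(m',m')\in L$, and there are $g_k\in G$ and $f_k\in F_{j+1}$ with $g_km\to m'$ and $g_kf_k\to m'$. Pass to a subsequence so that $g_kF_i\to F_i'$ for all $i>j+1$. By (1), these limits are thick at $\zeta(m')$. Finally, $N$ contains $\{m'\}^{j+1}\times F'_{j+2}\times\cdots\times F'_n$.
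\end{proof}

\subsection{Proximal tuples in the fibres}\
\medskip

The following proposition is the main step.

\begin{prop}\label{key}
Let $\pi:X\to Y$ be an open extension of minimal flows, with $Y$ PI. Suppose that every generic factor map from $X$ to a PI flow is generically constant on the fibres of $\pi$. Then for every $n\ge2$ the proximal tuples are residual in $R_\pi^n$.
\end{prop}

\begin{proof}
Take $M$ and $P$ from Theorem \ref{RIM-diagram}, and $Z$ from Subsection \ref{sub-RIM}. We have the commutative diagram
$$
\xymatrix{
X\ar[dd]_{\pi} & M\ar[l]_{\theta}\ar[d]^{\zeta}\\
 & Z\ar[d]^{\xi}\\
Y & P\ar[l]^{\tau}
}
$$
The flow $Z$ is PI by Proposition \ref{PI}. Denote the fibres over $y\in Y$ by $X_y,M_y,Z_y,P_y$. Maps are applied to tuples coordinatewise.

Fix $n\ge2$. For $c\ge0$ define
\begin{align*}
K_c&=\{\mathbf z\in R^n_\xi: d(z_i,z_j)\le c\text{ for all }i,j\},\\
A^Z_c&=\{\mathbf z\in R^n_{\tau\xi}:\w(\mathbf z)\cap K_c\ne\emptyset\},\\
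A^M_c&=\zeta^{-1}(A^Z_c)=\{\mathbf m\in R^n_{\pi\theta}:\w(\mathbf m)\cap\zeta^{-1}(K_c)\neq\emptyset\}.
\end{align*}
The set $K_c$ is closed and invariant, and $K_0$ is the diagonal. A tuple $\mathbf z\in R^n_{\tau\xi}$ lies in $A_c^Z$ if and only if, for each $k$, some point of $G_k\mathbf z$ is at distance less than $1/k$ from $K_c$. So $A^Z_c$ and $A^M_c$ are $G_\delta$ sets. They are invariant under $G$ and under permutations of the coordinates, and they contain the diagonals.

\medskip
\noindent{\em Step 1. There is a $G_\delta$ set $A_c\subseteq R^n_\pi$ such that $A^M_c=\theta^{-1}(A_c)$.}

Suppose that $\theta(\mathbf m)=\theta(\mathbf m')$ and $\mathbf m\in A^M_c$. Choose a minimal subflow $N$ of $\w(\mathbf m)\cap\zeta^{-1}(K_c)$. Choose a minimal subflow $\widetilde N$ of $\w(\mathbf m,\mathbf m')\subseteq M^n\times M^n$ which projects onto $N$.

For each $i$, the projection of $\widetilde N$ to the pair of $i$-th coordinates is a minimal subflow of $R_\theta$. Since $\theta$ is proximal, it is the diagonal. Hence the two projections of $\widetilde N$ to $M^n$ coincide. So $N\subseteq\w(\mathbf m')$, and $\mathbf m'\in A^M_c$.

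We may therefore take $A_c=\theta(A^M_c)$. Its complement in $R^n_\pi$ is the image of a $\sigma$-compact set, so $A_c$ is a $G_\delta$ set.

\medskip
\noindent{\em Step 2. If $c>0$, then $A_c\cap X_y^n$ is not meagre in $X^n_y$ for generic $y$.}

Let $y\in Y$ and $\mathbf p\in P_y^n$. Since $\tau$ is proximal, there are an admissible sequence $(g_k)$ and $q\in P$ such that $g_kp_i\to q$ for all $i$. Fix $z\in\xi^{-1}(q)$. Since $\xi$ is open, there are $z_{i,k}\in\xi^{-1}(p_i)$ with $g_kz_{i,k}\to z$. Pass to a subsequence so that $z_{i,k}\to z_i$ for each $i$. Then
$$d(g_kz_i,g_kz_{i,k})=d(z_i,z_{i,k})\to0,$$
so $g_kz_i\to z$ for all $i$. By the invariance and continuity of $d$, it follows that
$$B(z_1,c/2)\times\cdots\times B(z_n,c/2)\subseteq A^Z_c .$$

Thus $A^Z_c$ has non-empty relative interior in every fibre of the open map $Z^n_y\to P_y^n$. By Lemma \ref{KU}(1), it is not meagre in $Z_y^n$. Being a $G_\delta$ set, it is residual in a non-empty open subset of $Z_y^n$.

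For generic $y$, the maps $M_y\to Z_y$ and $M_y\to X_y$ are semi-open by Lemma \ref{KU}(2), and so are their $n$-th powers. The first map shows that $A_c^M$ is not meagre in $M^n_y$. The second map and Step 1 then show that $A_c$ is not meagre in $X^n_y$.

\medskip
\noindent{\em Step 3. If $c>0$, then $A_c\cap X^n_y$ is residual in $X_y^n$ for generic $y$.}

For $x\in X$ let
$$A_c[x]=\{\mathbf x'\in X^{n-1}:(x,\mathbf x')\in A_c\},\qquad\psi(x)=\overline{A_c[x]} .$$
Then $\psi$ is an equivariant map from $X$ to the flow of non-empty closed subsets of $X^{n-1}$. For an open set $V\subseteq X^{n-1}$, the set $\{x:\psi(x)\cap V\neq\emptyset\}$ is the projection of $A_c\cap(X\times V)$. It is analytic, and so it has the Baire property. Hence $\psi$ is Baire measurable.

By Step 1, the set $A_c[\theta(m)]$ depends only on $\zeta(m)$. So $\psi\theta$ is constant on the fibres of $\zeta$. By Lemma \ref{generic}, $\psi$ agrees on a residual set with a generic factor map from $X$ to a generic factor of $Z$. That flow is PI. By our hypothesis, for generic $y$ there is a closed set $D_y\subseteq X_y^{n-1}$ such that $\psi(x)=D_y$ for generic $x\in X_y$.

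Fix such a $y$, and let $E_y$ be the interior of $D_y$ in $X_y^{n-1}$. For generic $x\in X_y$, the set $A_c[x]$ is a dense $G_\delta$ subset of $D_y$. So it differs from $E_y$ by a meagre subset of $X_y^{n-1}$. By the Kuratowski--Ulam theorem, $A_c\cap X^n_y$ differs from the regular open set $X_y\times E_y$ by a meagre set.

There is only one regular open set with this property, so $X_y\times E_y$ is invariant under permutations of the coordinates. Membership in it does not depend on the first coordinate, and therefore does not depend on any coordinate. So it is empty or equal to $X_y^n$. For generic $y$, Step 2 excludes the first case.

\medskip
\noindent{\em Step 4. Conclusion.}

By compactness, $A^M_0=\bigcap_{j\ge1}A^M_{1/j}$. So Step 3 and Lemma \ref{KU}(2) show that $A_0^M\cap M_y^n$ is residual in $M^n_y$ for generic $y$.

We next check that $M'=\{m\in M:m\in\supp\mu_{\kappa(m)}\}$ is residual. Let $U\subseteq M$ be open and non-empty. Finitely many translates of $U$ cover $M$, so $\mu_p(U)>0$ for some $p$. Applying this to the open subsets of $U$, we see that the open set $\{m\in U:\mu_{\kappa(m)}(U)>0\}$ is dense in $U$. Letting $U$ run through a countable base shows that $M'$ is residual. By Lemma \ref{KU}(1), $M'\cap M_y$ is residual in $M_y$ for generic $y$.

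Now let $O\subseteq R_\pi^n$ be open and non-empty. Choose open sets $U_i\subseteq X$ such that
$$R^n_\pi\cap\prod_iU_i\neq\emptyset\quad\text{and}\quad R^n_\pi\cap\prod_i\overline{U_i}\subseteq O .$$
Since $\pi$ is open, $\bigcap_i\pi(U_i)$ is a non-empty open set. Choosing a generic $y$ in it, we find $\mathbf m\in A^M_0\cap M^n_y$ with $m_i\in M'\cap\theta^{-1}(U_i)$ for all $i$. Put
$$F_i=\theta^{-1}(\overline{U_i})\cap\kappa^{-1}(\kappa(m_i)),\qquad F=F_1\times\cdots\times F_n .$$
Then $\theta(F)\subseteq O$. Also $F_i$ is thick at $\zeta(m_i)$, because $m_i\in M'$.

Since $\mathbf m\in A^M_0$, there are an admissible sequence $(g_k)$ and $z\in Z$ such that $g_k\zeta(m_i)\to z$ for all $i$. We may assume that $g_kF_i\to F'_i$ for all $i$. By Lemma \ref{thick}(1), each $F_i'$ is thick at $z$. The closed invariant set $\w(F)$ contains $\prod_iF'_i$, so it meets the diagonal by Lemma \ref{thick}(2).

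It follows that, for every $k$, the set $O$ meets the open set
$$O_k=\big\{\mathbf x\in R^n_\pi:\diam\{gx_1,\ldots,gx_n\}<1/k\text{ for some }g\in G_k\big\}.$$
So each $O_k$ is dense. Their intersection is the set of proximal tuples in $R^n_\pi$.
\end{proof}

The passage from proximality to weak mixing is due to van der Woude \cite{Wo} and Glasner \cite{G05}; see also \cite[Theorem 5.12]{AGHSY}. We include a proof of the version that we need.

\begin{lem}\label{mixing}
Let $\pi:X\to Y$ and $Q\to Y$ be open extensions of minimal flows. Suppose that the proximal tuples are dense in $R^n_\pi$ for every $n$. Then the generic point of $D=Q\times_YX$ has limit set $D$. In particular, $D$ is transitive.
\end{lem}

\begin{proof}
By the Baire category theorem, it is enough to show that $\w(O)=D$ for every non-empty open $O\subseteq D$. The projection $D\to Q$ is open and $Q$ is minimal, so the projections of the translates of $O$ cover $Q$.

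Fix $y_0\in Y$. By compactness there are open sets $V_i\subseteq Q$, $U_i\subseteq X$ and elements $h_i\in G$, for $1\le i\le n$, such that the sets $V_i$ cover $Q_{y_0}$, each $U_i$ meets $X_{y_0}$, and
$$(V_i\times U_i)\cap D\subseteq h_iO .$$
The sets $V_i$ cover $Q_y$ for all $y$ near $y_0$. By hypothesis, there is a proximal tuple $(x_1,\ldots,x_n)\in\prod_iU_i$ lying over one such $y$.

Let $(q,x)\in D$. Since $X$ is minimal, there is an admissible sequence with $g_kx_i\to x$ for all $i$. Then $g_ky\to\pi(x)$. Since $Q\to Y$ is open, there are $q_k\in Q_y$ with $g_kq_k\to q$. Along a subsequence, all $q_k$ lie in the same $V_i$. Then $(q_k,x_i)\in h_iO$, and so $(q,x)\in\w(h_iO)=\w(O)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take the diagram given by Proposition \ref{PI-part}. Then (1) holds, $Y$ is PI, and $\pi$ is open. The rest of (2) follows from \eqref{maximal} and Lemma \ref{generic}(2). Proposition \ref{key}, applied to $\pi:X^*\to Y$, gives (3). Lemma \ref{mixing} gives (4), where weak mixing is the case $Q=X^*$.

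If $\pi$ is an isomorphism, then $X$ is a factor of $Y$, and so it is PI. Conversely, suppose that $X$ is PI. Then $X^*$ is PI, and \eqref{maximal} applied to the identity map shows that some fibre of $\pi$ is a singleton. As $\pi$ is open, the points of $Y$ with a one-point fibre form a closed invariant set. Hence $\pi$ is an isomorphism.
\end{proof}

\section{Consequences and an example}

\begin{proof}[Proof of Theorem \ref{chaos}]
Since $X$ is not PI, $R_\pi$ is not the diagonal. As $\sigma$ is injective on fibres, $\delta>0$.

For $n\ge3$, let $H_n$ be the set of proximal tuples in $R^n_\pi$. Let $H_2$ be the set of pairs in $R_\pi$ whose limit set is $R_\pi$; such pairs are proximal. By the Main Theorem, each $H_n$ is residual. Apply Lemma \ref{KU}(1) to the open map $R^n_\pi\to Y$ and to the first coordinate projection $R_\pi^n\to X^*$. For generic $x^*\in X^*$, writing $F=\pi^{-1}(\pi(x^*))$, we obtain for all $n\geq 2$ that
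\begin{itemize}
\item $H_n\cap F^n$ is residual in $F^n$;
\item $H_n[x^*]=\{\mathbf x':(x^*,\mathbf x')\in H_n\}$ is residual in $F^{n-1}$.
\end{itemize}
If $F$ had an isolated point $w$, then $(w,w)$ would belong to $H_2$, and $R_\pi$ would be the diagonal. So $F$ is perfect.

By Mycielski's theorem \cite{My}, $F$ has a dense subset $S'$ which is a countable union of Cantor sets and has the following property: each $n$-tuple of distinct points of $S'$ lies in $H_{n+1}[x^*]$, and also in $H_n$ if $n\ge2$.

For generic $x\in X$, the point $x$ has a unique preimage $x^*$, and $x^*$ has the above properties. Then $\sigma$ maps $F$ homeomorphically onto $C(x)$, and it maps $H_2[x^*]$ into $P[x]$. The set $S=\sigma(S'\cup\{x^*\})$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disjoint}]
Weak disjointness passes to factors. It is also unchanged by almost one-to-one extensions, as it depends only on invariant dense $G_\delta$ subsets. This proves necessity.

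For sufficiency, let $X$ and $X'$ be minimal. Replace $X$ by $X^*$, so that we have an open map $\pi:X\to Y$ satisfying \eqref{maximal}. We show that if $Y\times X'$ is transitive, then so is $X\times X'$. Applying this twice proves the theorem.

Let $O\subseteq X\times X'$ be a non-empty invariant open set. By minimality, every section $O[x]\subseteq X'$ is non-empty. Put $\psi(x)=\overline{O[x]}$. This is an equivariant Borel map. We claim that it is generically constant on the fibres of $\pi$.

Take $\theta:X_\infty\to X$ and $\pi_\infty:X_\infty\to Y_\infty$ from Theorem \ref{classical}. Apply Theorem \ref{RIM-diagram} to the map from $X'$ to a point. This gives a minimal proximal flow $P$ and a continuous equivariant family $(\nu_p)_{p\in P}$ of probability measures on $X'$.

The flow $R_{\pi_\infty}\times P$ is transitive. Indeed, $R_{\pi_\infty}$ is transitive and has dense minimal points. So any two non-empty open subsets of it meet a common minimal subflow $N$, and $N\times P$ is transitive by Lemma \ref{mixing}.

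On $R_{\pi_\infty}\times P$ consider the invariant lower semicontinuous function
$$f(m,m',p)=\nu_p\big(O[\theta(m)]\cap O[\theta(m')]\big).$$
By transitivity, $f$ is generically equal to its supremum $a$. Taking $m=m'$ shows that $\nu_p(O[\theta(m)])\le a$ for all $m$ and $p$. Hence, for generic $(m,m')\in R_{\pi_\infty}$ and then for generic $p$,
$$\nu_p\big(O[\theta(m)]\mathbin\triangle O[\theta(m')]\big)=0 .$$
Since $X'$ is minimal, each non-empty open $V\subseteq X'$ satisfies $\nu_p(V)>0$ for a non-empty open set of $p$. Therefore $\psi\theta(m)=\psi\theta(m')$ for generic $(m,m')\in R_{\pi_\infty}$.

By Lemma \ref{KU}(1) and the Kuratowski--Ulam theorem, $\psi\theta$ is generically constant on the fibres of $\pi_\infty$. By Lemma \ref{generic}, $\psi$ agrees on a residual set with a generic factor map to a PI flow. The claim now follows from \eqref{maximal}.

Thus, for generic $y\in Y$, the map $\psi$ takes a constant value $D_y$ on a dense subset of $X_y$. Since $O$ is open, $O[x]\subseteq D_y$ for all $x\in X_y$. On the other hand, the image of $O$ in $Y\times X'$ is open and invariant, and hence dense. So its section $\bigcup_{x\in X_y}O[x]$ is dense in $X'$ for generic $y$. It follows that $D_y=X'$ for generic $y$. Hence $O[x]$ is dense for a dense set of $x$, and $O$ is dense.
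\end{proof}

The next example shows that exceptional points must be allowed, both in the Main Theorem and in Theorem \ref{chaos}. We use the fact that a PI cascade is disjoint from every weakly mixing minimal cascade, that is, their product is minimal \cite{EGS,G76}.

\begin{exam}\label{example}
Let $K$ be the dyadic odometer and $W$ an infinite weakly mixing minimal subshift. Fix a point $z=(k_0,w_0)$ of the minimal cascade $K\times W$. Choose non-empty clopen sets $A_j\subseteq K\setminus\{k_0\}$ and $B_j\subseteq W$ such that the $A_j$ are pairwise disjoint, $A_j\to\{k_0\}$ and $B_j\to\{w_0\}$.

Let $f$ be equal to $1$ on $A_j\times B_j$ for odd $j$, to $2$ on $A_j\times B_j$ for even $j$, and to $0$ elsewhere. Then $f$ is continuous except at $z$. So $v\mapsto(f(T^nv))_{n\in\Z}$ is a generic factor map, defined off the orbit of $z$. Let $X\subseteq K\times W\times\{0,1,2\}^\Z$ be the closure of its graph. This is a minimal cascade, and it is not PI because it has $W$ as a factor.

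For $i=1,2$ there is exactly one point $x_i=(k_0,w,a)\in X$ with $a_0=i$. Indeed, such a point is obtained as a limit of points over the sets $A_j\times B_j$. It must have $w=w_0$, and then $a_n=f(T^nz)$ for $n\neq0$.

\smallskip
(a) {\em The point $x_1$ is isolated in its proximal cell.} Every point proximal to $x_1$ has $K$-coordinate $k_0$, and the condition $a_0=1$ defines a neighbourhood of $x_1$. In particular, $X$ is not Li-Yorke sensitive in the sense of \cite{AK}.

\smallskip
(b) {\em There is no weakly mixing factor map $\pi_1$ from $X$ onto a PI cascade $Y_1$.} Suppose there is one. The difference of the $K$-coordinates is a continuous invariant function on the transitive flow $R_{\pi_1}$, so it is zero. Hence the projection $X\to K$ factors through $Y_1$.

By disjointness, $X$ maps onto $Y_1\times W$. If $k$ is not in the orbit of $k_0$, then $X$ has only one point over each $(k,w)$. Therefore $Y_1$ has only one point over $k$. Choose such points $k_j\in A_j$, choose $w_j\in B_j$, and fix $w\ne w_0$. The points of $X$ over $(k_j,w_j)$ and over $(k_j,w)$ have the same image in $Y_1$. Letting $j\to\infty$ through odd and through even values, we see that $\pi_1(x_1)$ and $\pi_1(x_2)$ both equal the image of the unique point over $(k_0,w)$.

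So $(x_1,x_2)\in R_{\pi_1}$. This pair is isolated in $R_{\pi_1}$, because two points with the same $K$-coordinate and with $a_0=1$ and $a_0=2$ respectively must lie over $k_0$. Its orbit is therefore dense in $R_{\pi_1}$. It follows that all pairs in $R_{\pi_1}$ have equal $W$-coordinates. Thus $W$ is a factor of the PI cascade $Y_1$, which is impossible.
\end{exam}

\section{Two questions}\label{questions}

In exchange for describing $X$ itself, the Main Theorem gives less information about the base and about the top extension than Theorem \ref{classical} does. We do not know whether either loss can be avoided.

\begin{ques}
Is the extension $\pi$ in the Main Theorem weakly mixing of all orders, that is, is $R^n_\pi$ transitive for every $n$?
\end{ques}

An affirmative answer would allow one to make every finite tuple from the set $S$ in Theorem \ref{chaos} recurrent. Our proof gives recurrence only for pairs.

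\begin{ques}
Does every minimal flow have an almost one-to-one extension which is an open weakly mixing extension of a strictly PI flow?
\end{ques}

\end{document}
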